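# THE CONFORMAL PLATE BUCKLING EQUATION ON RIEMANN SURFACES OF POSITIVE GENUS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A metric $g$ with Gauss curvature $K$ solves the conformal plate buckling equation of Chanillo and Kiessling if $\Delta_gK=-1$. We prove that on every closed Riemann surface of positive genus the equation $(1+\Delta_gK)\,dA_g=\nu$ has a conformal solution whenever $\nu$ has positive total mass and is the sum of a smooth 2-form and finitely many positive point masses. In particular, every punctured surface of finite type and positive genus carries conformal plates of every area. There are no exceptional values, and the statement is false on the sphere. The proof rests on a quantization theorem which assumes no bound on the curvature. Along a noncompact sequence of solutions the area concentrates at finitely many points, in quanta of size $2^{3/2}\pi$ away from the point masses, and the rescaled metrics converge to the Poincaré metric of the complement of these points. The quantized values are approached only from above, and every positive multiple of $2^{3/2}\pi$ occurs.

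## I. INTRODUCTION

The subject of this paper is the fourth-order equation
$$(1+\Delta_gK)\,dA_g=\nu \tag{1.1}$$
for a conformal metric $g$, with Gauss curvature $K$, on a closed connected Riemann surface $M$. Let $g_0$ be a conformal metric of area $1$ and constant curvature $\kappa=2\pi\chi(M)$, with area element $dA_0$ and Laplacian $\Delta$. We call $\nu$ *admissible* if
$$\nu=f\,dA_0+\sum_{j=1}^N\alpha_j\delta_{p_j},\qquad f\in C^\infty(M),\quad \alpha_j>0,\quad \alpha:=\nu(M)>0 .$$
The function $f$ may change sign, and $P=\{p_1,\dots,p_N\}$ may be empty. For $g=e^{2u}g_0$, equation (1.1) is the system
$$-\Delta u+\kappa=Ke^{2u},\qquad -\Delta K=e^{2u}-\nu . \tag{1.2}$$
A *solution* is a distributional solution with $u\in C(M)$ and $K\in L^1(M)$. It is smooth outside $P$. Near $p_j$, both $u$ and $K-\frac{\alpha_j}{2\pi}\ln|z|$ belong to $W^{2,p}$ for all $p<\infty$. Its area is $\alpha$.

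If $f=0$, then (1.1) says that $\Delta_gK=-1$ on $M\setminus P$. In a conformal chart with $g=e^{2u}|dz|^2$ this reads $\Delta_g^2u=1$, which is the conformal plate buckling equation of Chanillo and Kiessling [8]. One may think of a uniformly loaded plate resting on the points $p_j$, where $p_j$ carries the part $\alpha_j$ of the load. In [8] the equation is studied on the plane. There the area $\alpha$ and the integral curvature $\kappa$ are tied by
$$\alpha^2=2\kappa(4\pi-\kappa), \tag{1.3}$$
and radial solutions are constructed for $2\pi<\kappa<4\pi$. Their areas stay below
$$\alpha_*=2^{3/2}\pi .$$
We know of no earlier existence or compactness theory for this equation on surfaces of positive genus.

Such a theory exists for several other self-consistent Gauss curvature problems. For the mean field equation, the quantization theorem of [6, 16] leads to existence outside a discrete set of parameters [2, 9, 14]. At the excluded parameters there may be no solution [17]. Results of the same kind hold for Liouville systems [18] and for the Toda system [4, 15]. In all these problems the masses of the nonlinear terms are part of the data. In (1.2), by contrast, $K$ changes sign and no bound on $\int|K|\,dA_g$ is given. The compactness theorem of [13] for prescribed sign-changing curvature requires $\nabla K\ne0$ on $\{K=0\}$, which cannot be imposed on an unknown. The phenomena closest to those found below appear in [11], for metrics with curvature bounded in $L^2$, and in [5, 12], for bubbling off a background of prescribed nonpositive curvature.

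Our first theorem describes all possible losses of compactness. We write $\nu_n\to\nu$ if these measures are admissible with the same set $P$, if $f_n\to f$ in $C^\infty$, and if $\alpha_{j,n}\to\alpha_j$. For $q\in M$ put
$$Q_\nu(q)=\nu(\{q\})+\sqrt{\nu(\{q\})^2+\alpha_*^2},$$
so that $Q_\nu=\alpha_*$ outside $P$.

**Theorem 1.1:** *Let $M$ have positive genus, let $\nu_n\to\nu$, and let $g_n=e^{2u_n}g_0$ solve (1.1) for $\nu_n$. Set $\bar K_n=\int K_n\,dA_0$. Along a subsequence, one of the following holds.*

*(i) $u_n\to u$ in $C^1(M)$ and $K_n\to K$ in $L^1(M)$, where $u,K$ solve (1.2) for $\nu$.*

*(ii) $\bar K_n\to-\infty$, and there is a nonempty finite set $Z\subset M$ with*
$$dA_{g_n}\rightharpoonup\sum_{q\in Z}Q_\nu(q)\,\delta_q . \tag{1.4}$$
*The metrics $|\bar K_n|\,g_n$ converge in $C^1_{\rm loc}(M\setminus Z)$ to the complete conformal metric of curvature $-1$ on $M\setminus Z$. Moreover, for some $c>0$,*
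$$\nu_n(M)\ \ge\ \sum_{q\in Z}Q_{\nu_n}(q)+\frac{c}{|\bar K_n|}. \tag{1.5}$$

Because of (1.5), the quantized areas do not have to be excluded from our main result.

**Theorem 1.2:** *If $M$ has positive genus, then (1.1) has a solution for every admissible $\nu$.*

*Remarks:* 1. For $f=0$, the conformal structure, the punctures and the loads $\alpha_j$ can all be prescribed freely. For $N=0$, the theorem says that $g\mapsto(1+\Delta_gK)\,dA_g$ maps each conformal class onto the set of all smooth 2-forms with positive integral.

2. The hypothesis on the genus is necessary. A solution on the sphere with $\nu=\alpha\delta_p$ would give a planar solution with $\kappa=4\pi$ and $\alpha>0$, against (1.3).

3. If $\Delta_gK=-1$, then $r^2g-2\,ds\,dr-\big(K+\frac{s}{2r}\big)ds^2$ is a Robinson–Trautman vacuum metric, with mass function $-s/4$; see [21, Ch. 28]. Theorem 1.2 provides such space-times over every punctured surface of finite type and positive genus.

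Our third theorem shows that the second alternative of Theorem 1.1 occurs at every multiple of $\alpha_*$.

**Theorem 1.3:** *Let $M$ have positive genus, let $\nu$ be admissible, and let $k\ge1$ be an integer. There are numbers $s_n>0$ with $s_n\nu(M)\to k\alpha_*$ and solutions for $s_n\nu$ which satisfy (ii) of Theorem 1.1.*

The planar uniqueness and symmetry questions posed in [8] are neither used nor treated here. Our results raise two further questions.

**Open Problem 1.4:** *For which admissible $\nu$ is (1.1) solvable on the sphere?*

**Open Problem 1.5:** *In positive genus, is the Leray–Schauder degree of (1.2) the sum of the coefficients of the powers $x^\beta$, $\beta<\alpha$, in $(1-x^{\alpha_*})^{\chi(M)-N}\prod_j(1-x^{Q_\nu(p_j)})$?*

Theorem 1.1 is proved in Section II. A truncation argument replaces the missing bound on $\int|K|\,dA_g$, and (1.5) comes from a Pokhozaev identity evaluated deep inside each neck. Theorem 1.2 is proved in Section III, where a min-max scheme gives almost every area and (1.5) gives the rest. Section IV contains the proof of Theorem 1.3.

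## II. PROOF OF THEOREM 1.1.

We usually omit the index $n$. Constants $C,c>0$ do not depend on it. Set
$$v=u+\tfrac14\ln2,\qquad \eta=K/\sqrt2,\qquad \rho=dA_g/\alpha_*=\tfrac1{4\pi}e^{2v}dA_0,\qquad \mu=\nu_n/\alpha_* .$$
Then $-\Delta v+\kappa=\eta e^{2v}$ and $-\Delta\eta=2\pi(\rho-\mu)$, with $\kappa\le0$. We write
$$a_{q,n}=\nu_n(\{q\})/\alpha_*,\qquad c_{q,n}=a_{q,n}+\sqrt{1+a_{q,n}^2},$$
and denote the limits of these numbers by $a_q$ and $c_q$.

Let $G$ be the Green function with $-\Delta G(\cdot,y)=2\pi(\delta_y-1)$, shifted by a constant so that $G\ge0$. It satisfies $G=-\ln{\rm dist}+O(1)$ and $|\nabla G|\le C/{\rm dist}$. We have
$$\eta=-\Lambda+G\rho-G\mu,\qquad \Lambda=-\bar K/\sqrt2 . \tag{2.1}$$
Consequently
$$\|\eta+\Lambda\|_{L^1}\le C,\qquad \int_{B_r(x)}|\nabla\eta|\le Cr, \tag{2.2}$$
and $\eta\ge-\Lambda-C\ell$, where $\ell=1+\sum_j|\ln{\rm dist}(\cdot,p_j)|$. With
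$$\lambda=\max\{\Lambda,1\},\qquad w=v+\tfrac12\ln\lambda,$$
the last inequality gives
$$\Delta w\le C(1+\ell/\lambda)\,e^{2w}. \tag{2.3}$$

In a conformal chart we absorb the conformal factor of $g_0$ into $v$ and $w$ and use the flat Laplacian. On the cylinder $z=e^{t+i\vartheta}$ we put $\xi=w+t$. Away from $P$,
$$-\Delta\xi=\lambda^{-1}\eta e^{2\xi},\qquad -\Delta\eta=\tfrac12\lambda^{-1}e^{2\xi}-Fe^{2t}, \tag{2.4}$$
where $F$ comes from $f_n$ and is bounded in $C^1$. A dot denotes $\partial_t$, and $\langle\cdot\rangle$ denotes the mean over $\vartheta$.

We repeatedly use the Ahlfors–Schwarz lemma [1]:
$$\Delta\phi\ge b\,e^{2\phi}\ \text{ in }\{|z|<r\},\quad b>0\qquad\Longrightarrow\qquad b\,e^{2\phi(0)}\le4r^{-2}. \tag{2.5}$$
On a cylinder it is applied in the universal cover.

We start with a local version of the Pokhozaev identity of [8].

**Lemma 2.1:** *Let the chart be centered at $x$, and suppose that $\{0<|z|\le e^t\}$ does not meet $P$. Then*
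$$\big\langle\dot\xi^2+\dot\eta^2-\xi_\vartheta^2-\eta_\vartheta^2+\lambda^{-1}\eta e^{2\xi}\big\rangle=1+a_{x,n}^2+O(e^{2t}). \tag{2.6}$$
*The error is uniform in $n$ and under translations of the chart.*

*Proof of Lemma 2.1:* The left side tends to $1+a_{x,n}^2$ as $t\to-\infty$. By (2.4) its derivative is $2e^{2t}\langle F\dot\eta\rangle$. The integral of this derivative is bounded by $C\int_{|z|<e^t}|z||\nabla\eta|$, which is $O(e^{2t})$ by (2.2). ∎

The next lemma says that area cannot concentrate in a disc with small boundary values and net curvature below $2\pi$. The positive and negative parts of the curvature need not be bounded. The threshold is the one found by Vázquez [23] for the equation with absorption, and the use of Jensen's inequality follows Brezis and Merle [6].

**Lemma 2.2:** *There is an absolute constant $c_0>0$ with the following property. Let $B$ be the unit disc, $h=1+|\ln|z||$, and $0<\theta\le1$. Suppose that $\phi\in W^{2,3}(B)$ satisfies*
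$$\Delta\phi\le he^{2\phi}\ \text{in }B,\qquad -\frac1{2\pi}\int_{\partial B}\partial_r\phi\le1-\theta,\qquad e^{2\phi}\le c_0\theta^3\ \text{on }\partial B .$$
*Then $\int_Be^{2\phi}\le\pi$ and $\|e^{2\phi}\|_{L^{1+\theta/4}(B)}\le C(\theta)$.*

*Proof of Lemma 2.2:* Define $m$ by $e^{2m}=c_0\theta^3$. For $\tau\ge m$ let
$$\phi_\tau=\min\{\phi,\tau\},\qquad I(\tau)=\frac1{2\pi}\int_Bhe^{2\phi_\tau}.$$
The function $I$ is continuous, and $I(m)\le Cc_0\theta$. By Kato's inequality, $\frac1{2\pi}(-\Delta\phi_\tau+he^{2\phi_\tau})$ is a nonnegative measure. For $\tau>m$ we have $\phi_\tau=\phi$ near $\partial B$, so its mass is at most $1-\theta+I(\tau)$.

Suppose that $I(\tau)\le\theta/2$. Green's formula and Jensen's inequality give a probability measure $\sigma$ on $B$ with
$$e^{2\phi_\tau(z)}\le4c_0\theta^3\int|z-y|^{\theta-2}\,d\sigma(y). \tag{2.7}$$
By rearrangement, $\int_Bh\,|z-y|^{\theta-2}\le\int_Bh\,|z|^{\theta-2}\le4\pi\theta^{-2}$. Hence $I(\tau)\le Cc_0\theta\le\theta/4$ if $c_0$ is small. By continuity, $I(\tau)\le\theta/4$ for all $\tau$. Taking $\tau>\max\phi$ here and in (2.7) proves both claims. ∎

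The genus enters the proof of Theorem 1.1 through the following global counterpart.

**Lemma 2.3:** *We have $w\ge-C$ on $M$.*

*Proof of Lemma 2.3:* By (2.3), $\Delta w\le he^{2w}$ with $h=C\ell$. Let $m=\min w$. For $\tau\ge m$ define $w_\tau$ and $I(\tau)$ as above, now on $M$, and let $A(\tau)$ be the mean of $w_\tau$. The measure $\sigma_\tau=\frac1{2\pi}(-\Delta w_\tau+he^{2w_\tau})$ is nonnegative with mass $I(\tau)$, and
$$w_\tau=A(\tau)+G\sigma_\tau-\tfrac1{2\pi}G(he^{2w_\tau}).$$
If $I(\tau)\le\frac12$, Jensen's inequality gives $\|e^{2w_\tau}\|_{L^{3/2}}\le Ce^{2A(\tau)}$. We apply Hölder's inequality and evaluate the last display at a minimum point of $w$. This gives
$$I(\tau)\le Ce^{2A(\tau)},\qquad A(\tau)\le m+Ce^{2A(\tau)} .$$
If $m$ is sufficiently negative, the inequalities $I\le\frac12$ and $A\le m+1$ hold at $\tau=m$, and they are strict whenever both hold. They therefore hold for all $\tau$, and $\int e^{2w}\le Ce^{2m}$. But $\int e^{2w}\ge4\pi\rho(M)\ge c$. ∎

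For a number $\epsilon_0\in(0,1)$, let $R(x)$ be the largest $r\le1$ such that $B_r(x)\cap P=\emptyset$ and $\rho(B_r(x))\le\epsilon_0$. The function $R$ is 1-Lipschitz.

**Lemma 2.4:** *For a suitable $\epsilon_0$ independent of $n$,*
$$R^2(1+|\eta|)e^{2v}+R|\nabla\eta|\le C\qquad\text{on }M\setminus P . \tag{2.8}$$

*Proof of Lemma 2.4:* It suffices to bound $R^2\Omega$, where $\Omega=(1+\eta_+)e^{2v}$. Indeed, the gradient estimate then follows from (2.1). If $\eta(x)$ is very negative, that estimate gives $\eta\le\eta(x)/2$ on $B_{R(x)/2}(x)$, and (2.5) bounds $R^2|\eta|e^{2v}$ at $x$.

Suppose that no $\epsilon_0$ works. Then there are solutions from our sequence and balls $B_r(x')$ disjoint from $P$ with $\rho(B_r(x'))\to0$ and $r^2\Omega(x')\to\infty$. Let $x$ maximize $(r-{\rm dist}(\cdot,x'))^2\Omega$ in this ball, and put $\delta=\Omega(x)^{-1/2}$. Then $\delta\to0$, and $\Omega\le4\delta^{-2}$ on a ball $B_s(x)\subset B_r(x')$ with $s/\delta\to\infty$.

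Take a chart $\{|z|\le r_0\}$ of fixed size centered at $x$, with $g_0=|dz|^2$ at $x$. Set
$$\hat v(y)=v(\delta y)+\ln\delta,\qquad \hat\eta(y)=\eta(\delta y),\qquad b=\hat\eta(0).$$
By (2.1), $\nabla\hat\eta\to0$ locally uniformly. This is because the rescaled measure $\rho$ has bounded density and vanishing mass on discs exhausting the plane, and these discs avoid $P$.

If $b\to-\infty$ along a subsequence, (2.5) contradicts $\hat v(0)=0$. If $b$ stays bounded, Harnack's inequality bounds $\hat v$ below on the unit disc, which contradicts the vanishing of the mass. So $b\to+\infty$. A subsequence of $\zeta=\hat v+\frac12\ln b$ then converges locally uniformly to an entire solution of $-\Delta\zeta_\infty=e^{2\zeta_\infty}$. By the classification of Chen and Li [10], $\int e^{2\zeta_\infty}$ equals $4\pi$ or $\infty$. Therefore
$$\limsup_{r\to\infty}\ (\ln r)^{-1}\min_{|y|=r}\zeta_\infty\le-2. \tag{2.9}$$

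We show that this decay is incompatible with Lemma 2.3. Subtract (2.1) at $x$ from (2.1) at a general point. Use the triangle inequality, the inequality $\ln(1+AB)\le\ln(1+A)+\ln(1+B)$, and the density bound on $B_\delta(x)$. The result is
$$\eta\ge b-Ch\ \text{ on }M,\qquad h=\ln\Big(2+\frac{{\rm dist}(\cdot,x)}\delta\Big)+\sum_j\ln\Big(1+\frac\delta{{\rm dist}(\cdot,p_j)}\Big).$$
Integration gives $\lambda\le C|\ln\delta|$. By Lemma 2.3,
$$\zeta\ge\ln\delta-\tfrac12\ln|\ln\delta|-C\qquad\text{for }|y|=r_0/\delta . \tag{2.10}$$
Since $b\to\infty$, we also have eventually $\Delta\zeta\le he^{2\zeta}$ in the annulus $1<|y|<r_0/\delta$.

Let $\varphi\ge0$ solve $-\Delta\varphi=h|y|^{-3}$ in this annulus, with zero boundary values. The Green function of the annulus is at most that of the exterior of the unit disc, hence at most $\frac1{2\pi}[2\ln|y'|+\ln(1+|y-y'|^{-1})]$. Summing over unit squares shows that $\varphi\le C$. For $C_1\ge0$ the function
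$$\underline\zeta=-C_1-\tfrac32\ln|y|-\varphi$$
satisfies $\Delta\underline\zeta\ge he^{2\underline\zeta}$. For a large fixed $C_1$ it lies below $\zeta$ on the inner circle and, by (2.10), on the outer one. The comparison principle gives $\zeta_\infty\ge-C-\frac32\ln|y|$ for $|y|\ge1$. This contradicts (2.9). ∎

**Proposition 2.5:** *All assertions of Theorem 1.1 other than (1.5) hold.*

*Proof of Proposition 2.5:* We may assume that $\rho\rightharpoonup\rho_\infty$. Put $\sigma_q=\rho_\infty(\{q\})$ and $Z_0=P\cup\{q:\sigma_q\ge\epsilon_0\}$. This is a finite set.

On compact subsets of $M\setminus Z_0$, the functions $\eta+\Lambda$ and $(1+|\eta|)e^{2v}$ are bounded, by (2.2) and (2.8). If $\Lambda\to-\infty$, then $w=v\to-\infty$ there, against Lemma 2.3. So we may assume that $\Lambda\to\Lambda_\infty\in(-\infty,\infty]$, and then $w$ is locally bounded. Along a subsequence,
$$w\to w_\infty,\qquad \eta+\Lambda\to\eta_\infty:=G\rho_\infty-G\nu/\alpha_*,\qquad \eta/\lambda\to\Phi$$
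smoothly on $M\setminus Z_0$, and $-\Delta w_\infty+\kappa=\Phi e^{2w_\infty}$. There are two cases.

*Case I: $\Lambda_\infty<\infty$.* Then $\Phi$ is a positive multiple of $\eta_\infty-\Lambda_\infty$, and $\int e^{2w_\infty}<\infty$.

*Case II: $\Lambda_\infty=\infty$.* Then $\Phi=-1$, and $\rho_\infty$ is supported in $Z_0$.

Fix $q\in Z_0$ and work on a half-cylinder $t\le t_0$ centered at $q$. We use the following fact. If $|Y|\le C(1+|t|)$ and $\Delta Y\in L^1\cap L^\infty$, then $(\dot Y,Y_\vartheta)$ converges uniformly to a vector $(s,0)$ as $t\to-\infty$. Indeed, this holds for the convolution of $\Delta Y$ with the gradient of the fundamental solution $\frac1{4\pi}\ln(\cosh t-\cos\vartheta)$, and the remainder is the gradient of a harmonic function of linear growth.

For $x\ne q$ near $q$ we have $\liminf R(x)\ge{\rm dist}(x,q)/2$. So (2.8) bounds $(1+|\Phi|)e^{2\xi_\infty}$ and $|\nabla\eta_\infty|$ on the half-cylinder. The fact above gives $\nabla\eta_\infty\to(a_q-\sigma_q,0)$.

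We claim that $\Phi_-e^{2\xi_\infty}$ is integrable. In Case II it is $O(t^{-2})$ by (2.5). In Case I with $\sigma_q<a_q$, the function $-\Phi$ is comparable to $|t|$, and (2.5) gives the same bound. In Case I with $\sigma_q\ge a_q$, the function $\eta_\infty$ is bounded below near $q$, and the area is finite. This proves the claim.

The function $\Phi_+e^{2\xi_\infty}$ is integrable as well. Otherwise $\langle\dot\xi_\infty\rangle\to+\infty$ as $t\to-\infty$, whereas $\xi_\infty\ge t-C$ by Lemma 2.3. Hence $\nabla\xi_\infty\to(\theta_q,0)$ for some $\theta_q\in[0,1]$. In (2.6) we let $n\to\infty$, and then $t\to-\infty$ along a sequence on which $\langle\Phi e^{2\xi_\infty}\rangle\to0$. We obtain
$$\theta_q^2+(a_q-\sigma_q)^2=1+a_q^2. \tag{2.11}$$

Suppose that $\theta_q>0$. For a suitable $C_1$, a small fixed $r$ and all large $n$, the function
$$\phi(y)=w(ry)+\ln r+\tfrac12\ln|\ln r|+C_1$$
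satisfies the hypotheses of Lemma 2.2 with $\theta=\theta_q/2$. Here we use (2.3) and $\xi_\infty=(\theta_q+o(1))t$. Thus $e^{2w}$ is bounded in $L^p$ near $q$ for some $p>1$. It follows that $\sigma_q=0$, that $G\rho$ is bounded near $q$, and that $|\eta|\le C\lambda\ell$ there. Elliptic estimates bound $w$ near $q$, first in $L^\infty$ and then in every $W^{2,p}$.

Suppose that $\theta_q=0$. Then (2.11) and $\sigma_q\ge0$ give $\sigma_q=c_q$. In Case I it would follow that $\Phi>0$ near $q$. Then $\langle\xi_\infty\rangle$ would be concave with slope $0$ at $-\infty$, hence bounded below as $t\to-\infty$. By Jensen's inequality the area would be infinite, which is impossible.

In Case I all $\theta_q$ are therefore positive, and (i) follows. In Case II let $Z=\{q\in Z_0:\theta_q=0\}$. Then (1.4) holds, and $Z\neq\emptyset$ because $\nu(M)>0$. The metrics $|\bar K|g=e^{2w}g_0$ converge in $C^1_{\rm loc}(M\setminus Z)$ to a metric of curvature $-1$. By Nitsche's theorem [19], at an isolated singularity of such a metric either $\xi_\infty=\theta t+O(1)$ with $\theta>0$, or $\xi_\infty=-\ln|t|+O(1)$. At the points of $Z$ the latter holds, so the limit is complete. ∎

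It remains to prove (1.5). From now on $\lambda=\Lambda\to\infty$. We fix $q\in Z$ and a chart centered at $q$ such that $\{|z|\le3\}$ contains no other point of $Z_0$.

**Lemma 2.6:** *We have $R|\nabla w|\le C$ for $|z|\le2$.*

*Proof of Lemma 2.6:* We use a modification of the classical Schwarzian of a metric,
$$T=w_z^2+\eta_z^2-w_{zz}.$$
The equations give $T_{\bar z}=\frac12F\eta_z$ away from $P$. On $|z|=3$ the functions $T$ are uniformly bounded. By (2.2) and (2.8),
$$\int\frac{|\nabla\eta(z')|}{|z-z'|}\,dz'\le\frac C{R(z)}.$$
If $q\notin P$, the Cauchy–Pompeiu formula gives $|T|\le C/R$ for $|z|\le\frac52$. If $q\in P$, we apply that formula to $z^2T$, which is bounded near $0$ for each $n$, and use $|z'|^2\le2|z|^2+2|z-z'|^2$. This gives $|T|\le C|z|^{-2}+C/R$. In both cases $|T|\le CR^{-2}$.

Together with (2.8), this yields $w_{zz}=w_z^2+O(R^{-2})$ and $\Delta w=O(R^{-2})$. In the direction $e=\nabla w/|\nabla w|$ we therefore have
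$$\partial_e|\nabla w|=\nabla^2w(e,e)=\tfrac12|\nabla w|^2+O(R^{-2}).$$
Given $z_0$, let $r=cR(z_0)$ with $c$ small. At a maximum point of $(r-|z-z_0|)|\nabla w|$ in the disc $|z-z_0|<r$, the left side is at most $|\nabla w|/(r-|z-z_0|)$. Hence this maximum is at most $C$. ∎

We next define the neck at $q$. Choose discs $\{|z-z_n|\le r_n\}$ of $\rho$-mass $c_q-\epsilon_0/2$, as follows. If $q\in P$, take $z_n=0$. If $q\notin P$, choose $|z_n|\le1$ so that $r_n$ is minimal. By (1.4), $z_n\to0$ and $r_n\to0$. We now center the cylinder at $z_n$.

The annulus $r_n\le|z-z_n|\le2$ has mass less than $\epsilon_0$ for large $n$. Lemmas 2.4 and 2.6 give
$$\Lambda^{-1}(1+|\eta|)e^{2\xi}+|\nabla\xi|+|\nabla\eta|\le C\qquad\text{for }\ \ln r_n+1\le t\le0. \tag{2.12}$$
At $t=0$ we have $\eta=-\Lambda+O(1)$. Thus, for a small fixed $\gamma>0$, we have $-2\Lambda\le\eta\le-\Lambda/2$ on the *neck*
$$-L\le t\le0,\qquad L=\min\{\gamma\Lambda,\ |\ln r_n|-1\}\to\infty .$$
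We call the neck *long* if $L=\gamma\Lambda$, and *short* otherwise. We may assume that it is of the same kind for all $n$.

Put $X=\langle\xi\rangle$ and $d(t)=1+\min\{|t|,t+L\}$. By (2.4), (2.5) and (2.12),
$$e^{2\xi}\le Cd^{-2},\qquad c\,e^{2X}\le\ddot X\le Ce^{2X} \tag{2.13}$$
on the neck. Since the limit metric has a cusp at $q$, the values $X(0)$ are bounded and $\min_{[-L,0]}X\to-\infty$. Let $m(t)$ be the $\rho$-mass of $\{|z-z_n|\le e^t\}$.

**Lemma 2.7:** *At the points of the neck where $d\ge3$,*
$$(m-a_{q,n})^2=1+a_{q,n}^2+\ddot X-\dot X^2+O(e^{-d}). \tag{2.14}$$

*Proof of Lemma 2.7:* We use a convexity argument familiar from harmonic maps [20]. Let $U=(\xi_\vartheta,\eta_\vartheta)$ and $Y=\langle|U|^2\rangle$. By (2.4),
$$U\cdot\Delta U=-2\Lambda^{-1}\eta e^{2\xi}\xi_\vartheta^2-2\Lambda^{-1}e^{2\xi}\xi_\vartheta\eta_\vartheta+F_\vartheta e^{2t}\eta_\vartheta .$$
The first term is nonnegative, and the second is $O(|U|^2/\Lambda)$. Wirtinger's inequality then gives $\ddot Y\ge Y-Ce^{4t}$ for large $n$. Since $Y$ is bounded at both ends, $Y\le Ce^{-d}$.

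We also have $|\Delta U|\le C|U|+Ce^{2t}$. Interior estimates give $|U|+|\nabla U|\le Ce^{-d/2}$ where $d\ge3$. Now (2.14) follows from (2.6), because $\langle\Lambda^{-1}\eta e^{2\xi}\rangle=-\ddot X$ and $\langle\dot\eta\rangle=a_{q,n}-m+O(e^{2t})$. ∎

**Lemma 2.8:** *If the neck is short, then $X(-L)\ge-C$.*

*Proof of Lemma 2.8:* Suppose that $X(-L)\to-\infty$ along a subsequence. If $\dot X(-L)<0$, then $X$ has an interior minimum. Multiplying (2.13) by $-\dot X$ and integrating up to that point gives $\dot X(-L)^2\le Ce^{2X(-L)}$. Hence
$$\liminf\dot X(-L)\ge0. \tag{2.15}$$

Pass to the variable $y=(z-z_n)/r_n$, and let $\hat w=w+\ln r_n$. By (2.13) the neck has mass $O(1/\Lambda)$. So a subsequence of the rescaled measures converges to a measure $\hat\rho$ of mass $c_q$. Let $\Sigma$ consist of $0$ and the atoms of $\hat\rho$ of mass at least $\epsilon_0$. Then $\Sigma\subset\{|y|\le1\}$.

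By Lemmas 2.4 and 2.6, the $y$-gradients of $\hat w$ and $\eta$ are locally bounded on $\mathbb C\setminus\Sigma$. Since $X(-L)\to-\infty$, it follows that $\hat w\to-\infty$ locally uniformly there, while $\eta=O(\Lambda)$. Thus $\hat\rho=\sum_{y\in\Sigma}\sigma_y\delta_y$, and along a subsequence both gradients converge to gradients of harmonic functions on $\mathbb C\setminus\Sigma$. By the same lemmas the limits are $O(1/{\rm dist}(\cdot,\Sigma))$ near $\Sigma$. So these harmonic functions have only logarithmic singularities.

Let $-\beta_y\ln|\cdot-y|$ be the singular part, at $y\in\Sigma$, of the harmonic function belonging to $\hat w$. By (2.15), $\sum_y\beta_y\le1$. Lemma 2.1, applied on small circles around $y$, gives
$$(1-\beta_y)^2+(a_y-\sigma_y)^2=1+a_y^2, \tag{2.16}$$
where $a_0=a_q$ and $a_y=0$ for $y\ne0$.

Suppose that $\beta_y<1$. Since $|\ln r_n|\le\gamma\Lambda+1$, inequality (2.3) allows us to apply Lemma 2.2, up to a fixed additive constant, on a small disc around $y$. It shows that this disc has mass $O(1/\Lambda)$. Thus $\sigma_y=0$, and then $\beta_y=0$ by (2.16).

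Every $y\in\Sigma$ therefore has either $\beta_y=\sigma_y=0$ or $\beta_y\ge1$. Consequently $\hat\rho=c_q\delta_y$ for a single point $y$. If $q\notin P$, this contradicts the minimality of $r_n$. If $q\in P$, then $c_q>1$, so (2.16) forces $y=0$. This contradicts $\hat\rho(\{|y|<1\})\le c_q-\epsilon_0/2$. ∎

**Proposition 2.9:** *There are $t_n\to-\infty$ with $m(t_n)\ge c_{q,n}-o(1/\Lambda)$.*

*Proof of Proposition 2.9:* On the neck, $m\ge c_q-\epsilon_0/2>a_{q,n}$ for large $n$. So it suffices to find $t_n\to-\infty$ at which the right side of (2.14) is at least $1+a_{q,n}^2-o(1/\Lambda)$.

First suppose that the neck is long and $\dot X(-L/2)>0$. Take $t_n=-L/2$ and $\theta=\min\{1,\dot X(t_n)\}$. By (2.3), the function $\phi(y)=w(z_n+e^{t_n}y)+t_n+C_1$ satisfies the first two hypotheses of Lemma 2.2, with $C_1$ independent of $n$. The conclusion of that lemma would give $m(t_n)=O(1/\Lambda)$, which is false. So the third hypothesis fails, and (2.13) gives $\theta^3\le C\Lambda^{-2}$. Thus $\dot X(t_n)^2\le C\Lambda^{-4/3}$. Since $\ddot X>0$ and $d(t_n)\ge\gamma\Lambda/2$, this settles the first case.

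In the remaining cases the convex function $X$ attains its minimum at an interior point $t_n$ of the neck. Moreover, $X\ge-C$ at the end of the neck nearest to $t_n$. For a long neck this end is $t=0$, and for a short neck we use Lemma 2.8.

Let $B=-X(t_n)$, so that $B\to\infty$. By (2.13), $X\le1-B$ at all points of the neck within distance $ce^B$ of $t_n$. Therefore $d(t_n)\ge ce^B$. At $t_n$ we have $\dot X=0$ and $\ddot X\ge ce^{-2B}$, which exceeds the error term in (2.14) for large $n$. ∎

The discs in Proposition 2.9 shrink to the points of $Z$. A fixed closed ball in $M\setminus Z$ has $\rho$-mass at least $c/\Lambda$, by Lemma 2.3. Adding these contributions gives (1.5). The proof of Theorem 1.1 is finished. ∎

## III. PROOF OF THEOREM 1.2.

Let $\nu_1=\nu/\nu(M)$, and let $H$ be the space of functions in $H^1(M)$ with mean zero. For $\phi\in H$ put $\omega=e^{2\phi}/\int e^{2\phi}$ and
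$$S(\phi)=\frac1{2\pi}\Big(\int|\nabla\phi|^2-\kappa\ln\int e^{2\phi}\Big),\qquad D(\phi)=\int\omega\,G\omega,\qquad E(\phi)=D(\phi)-2\int\omega\,G\nu_1 .$$
Integrals are taken with respect to $dA_0$. Since $\kappa\le0$ and $G\nu_1$ is bounded below,
$$2\pi S\ge\|\nabla\phi\|_2^2,\qquad E\le D+C. \tag{3.1}$$
By the Moser–Trudinger inequality, $S$ and $E$ are smooth, and $\phi\mapsto e^{2\phi}$ takes weakly convergent sequences in $H$ to convergent sequences in every $L^p$, $p<\infty$.

For $a>0$, the equation $S'(\phi)=a^2E'(\phi)$ reads
$$-\Delta\phi+\kappa=\Big[\kappa+4\pi a^2\Big(W-\int W\omega\Big)\Big]\omega,\qquad W=G\omega-G\nu_1 . \tag{3.2}$$
If it holds, then
$$e^{2v}=4\pi a\,\omega,\qquad \eta=\frac\kappa{4\pi a}+a\Big(W-\int W\omega\Big)$$
define, in the normalization of Section II, a solution of (1.1) for the measure $a\alpha_*\nu_1$.

The topological part of our scheme is borrowed from the mean field equation. Retraction onto a curve was used in [2], vanishing moments in [3], and test functions indexed by atomic measures in [14].

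Since $M$ has positive genus, there are a smooth simple closed curve $\Gamma:\mathbb S^1\to M\setminus P$ and a continuous map $\Pi:M\to\mathbb S^1\subset\mathbb C$ with $\Pi\circ\Gamma={\rm id}$. For $k\ge0$ let
$$\Psi_k(\phi)=\Big(\int\Pi\,\omega,\ \dots,\ \int\Pi^k\omega\Big)\in\mathbb C^k .$$

**Lemma 3.1:** *If $0<b<k+1$, then $b^2E\le S+C$ on $\{\Psi_k=0\}$.*

*Proof of Lemma 3.1:* If $\Psi_k(\phi)=0$, then for every $x\in M$,
$$\int\Big|\sum_{j=0}^k\big(\Pi/\Pi(x)\big)^j\Big|^2\omega=k+1 .$$
The first factor of the integrand equals $(k+1)^2$ at $x$. Hence there are $\delta>0$ and $m<1/b$, independent of $\phi$ and $x$, with $\int_{B_\delta(x)}\omega\le m$.

Since $2bm<2$, Young's inequality $st\le s\ln_+s+e^t$ gives
$$2bm\int_{B_\delta(x)}G(x,\cdot)\,\omega\le\int_{B_\delta(x)}\omega\ln_+\omega+C .$$
Multiplying by $\omega(x)$ and integrating, we get $2bD\le\int\omega\ln\omega+C$.

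On the other hand, $\int e^{2\phi}\ge1$ and $\|\nabla G\omega\|_2^2\le2\pi D$. Therefore
$$\int\omega\ln\omega\le2\int\phi\,\omega=\frac1\pi\int\nabla\phi\cdot\nabla G\omega\le2\sqrt{SD}\le S/b+bD .$$
Thus $b^2D\le S+C$, and (3.1) gives the claim. ∎

Let $s>1$ and $L>0$, and let $\sigma$ be a probability measure on $\mathbb S^1$. Define $\phi_{L,\sigma}\in H$ by
$$e^{2\phi_{L,\sigma}(x)}={\rm const}\cdot\int\big(e^{-2L}+{\rm dist}(x,\Gamma(z))^2\big)^{-s}\,d\sigma(z).$$
It depends continuously on $L$ and on $\sigma$ in the weak topology. For the mean field equation one takes $s=2$. Here $s$ has to be close to $1$, which corresponds to the cusps of Theorem 1.1.

**Lemma 3.2:** *Let $b>k\ge1$, and let $s>1$ be close enough to $1$. There is $c>0$ such that for all large $L$, and all $\sigma$ supported on at most $k$ points,*
$$(S-b^2E)(\phi_{L,\sigma})\le-cL,\qquad 0\le E(\phi_{L,\sigma})\le2L .$$
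*Moreover, $\Psi_k(\phi_{L,\sigma})\to\big(\int z^j\,d\sigma\big)_{j=1}^k$ as $L\to\infty$, uniformly in $\sigma$.*

*Proof of Lemma 3.2:* Write $\Gamma_*\sigma=\sum_{i=1}^kt_i\delta_{x_i}$. Then
$$|\nabla\phi_{L,\sigma}|^2\le s^2\sum_i\big(e^{-2L}+{\rm dist}(\cdot,x_i)^2\big)^{-1},\qquad \ln\int e^{2\phi_{L,\sigma}}\le2(s-1)L+C .$$
Hence $S\le\big(ks^2+|\kappa|(s-1)/\pi\big)L+C$.

Since $s>1$, the ball of radius $Ae^{-L}$ around $x_i$ receives from the $i$-th summand the $\omega$-mass $t_i(1+o(1))$, as first $L\to\infty$ and then $A\to\infty$. This holds uniformly in $\sigma$, and it proves the last assertion. Since $G\ge0$, it also gives
$$D\ge\Big(\sum_it_i^2-o(1)\Big)L\ge\Big(\frac1k-o(1)\Big)L .$$
The bound $\omega\le Ce^{2L}$ gives $D\le L+C$. Finally $E=D+O(1)$, because $\Gamma$ avoids $P$. As $k<b^2/k$, the lemma follows. ∎

We need a theorem of Carathéodory [7]. The vectors $\big(\int z^jd\sigma\big)_{j=1}^k$, with $\sigma$ a probability measure on $\mathbb S^1$, form a compact convex set $\mathcal C_k\subset\mathbb C^k$ with $0$ in its interior. Each $y\in\partial\mathcal C_k$ comes from exactly one measure $\sigma_y$, and this measure is supported on at most $k$ points. By uniqueness, $y\mapsto\sigma_y$ is weakly continuous. For $k=0$, the set $\mathcal C_0$ is a point with empty boundary.

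We state the min-max result in a form which also serves Section IV. Let $k<a<k+1$. Let $\psi$ be a smooth concave function on $\mathbb R$ with $\psi(0)=0$ and $\psi'=a^2$ near $+\infty$. For $\tau$ near $1$ define
$$J_\tau=\tau S-\psi(E),\qquad c(\tau)=\inf_\Xi\ \max_{\mathcal C_k}J_\tau\circ\Xi .$$
The infimum runs over the continuous maps $\Xi:\mathcal C_k\to H$ with $\Xi(y)=\phi_{L_0,\sigma_y}$ on $\partial\mathcal C_k$.

**Proposition 3.3:** *Let $s$ be close to $1$, depending on $a$ and $k$, and let $L_0$ be large. For almost every $\tau$ near $1$, the number $c(\tau)$ is a critical value of $J_\tau$.*

*Proof of Proposition 3.3:* Restrict $\tau$ to a compact interval around $1$ on which $k<a/\sqrt\tau<k+1$. We have $\psi(E)\le a^2E+C$ for all $E$, and $\psi(E)\ge a^2E$ for $E\ge0$. By Lemma 3.1, $J_\tau\ge-C_2$ on $\{\Psi_k=0\}$.

By Lemma 3.2, for large $L_0$ we have $J_\tau\circ\Xi\le-C_2-1$ on $\partial\mathcal C_k$, and $\Psi_k\circ\Xi$ is uniformly close to the identity there. By the Brouwer degree, $\Psi_k\circ\Xi$ has a zero. Hence $c(\tau)\ge-C_2$.

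We now use Struwe's monotonicity argument [22]. Since $S\ge0$, the function $c$ is nondecreasing, and so differentiable almost everywhere. Let $\tau$ be a point of differentiability. For small $\delta>0$ choose $\Xi_\delta$ with $\max J_{\tau+\delta}\circ\Xi_\delta\le c(\tau+\delta)+\delta$. Then $\max J_\tau\circ\Xi_\delta\le c(\tau)+C\delta$. Also, $S\circ\Xi_\delta\le C$ wherever $J_\tau\circ\Xi_\delta\ge c(\tau)-\delta$. By (3.1), these points lie in a ball of $H$ which is independent of $\delta$.

The gradient of $J_\tau$ is $\tau/\pi$ times the identity plus a compact map. So bounded Palais–Smale sequences have convergent subsequences. If $c(\tau)$ were not a critical value, then $\|J_\tau'\|$ would be bounded away from zero on the part of a larger ball where $J_\tau$ is near $c(\tau)$. The negative gradient flow, cut off outside that set, would push $\Xi_\delta$ strictly below the level $c(\tau)$ for small $\delta$, and would leave its boundary values unchanged. This contradicts the definition of $c(\tau)$. ∎

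Take $\psi(E)=a^2E$, and let $a$ range over the positive non-integers. By Proposition 3.3 and (3.2), equation (1.1) is solvable for almost every positive multiple of $\nu$. In particular there are $s_n\uparrow1$ and solutions for $\nu_n=s_n\nu$.

Suppose that alternative (ii) of Theorem 1.1 holds for them. Since $s_n\le1$, we have $Q_{\nu_n}\ge s_nQ_\nu$. Then (1.5) and (1.4) give
$$s_n\nu(M)>\sum_{q\in Z}Q_{\nu_n}(q)\ge s_n\sum_{q\in Z}Q_\nu(q)=s_n\nu(M),$$
which is absurd. So (i) holds, and the limit is a solution for $\nu$. This proves Theorem 1.2. ∎

## IV. PROOF OF THEOREM 1.3.

Fix $k\ge1$ and $0<\delta<\frac14$. For large $L$ let $\psi$ be smooth and concave, with
$$\psi(0)=0,\qquad \psi'=(k+\delta)^2\ \text{ on }(-\infty,2L],\qquad \psi'=(k-\delta)^2\ \text{ on }[2L+1,\infty).$$
We apply Proposition 3.3 with $k-1$ in place of $k$, with $a=k-\delta$, and with $L_0\ge L$. We take $s$ and $\tau$ close to $1$, depending on $k$ and $\delta$ but not on $L$.

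To bound $c(\tau)$ from above, regard $\mathcal C_{k-1}$ as a cone over its boundary, and define $\Xi$ on the ray through $y\in\partial\mathcal C_{k-1}$ in two stages.

First follow $\phi_{L',\sigma_y}$ as $L'$ decreases from $L_0$ to $L$. Here $\psi(E)\ge(k-\delta)^2E$, and Lemma 3.2 for $k-1$ points gives $J_\tau\le-cL$.

Then keep $L$ fixed, and deform $\sigma_y$ linearly into the Dirac measure at $1\in\mathbb S^1$. These measures are supported on at most $k$ points. So $E\le2L$ and $\psi(E)=(k+\delta)^2E$, and Lemma 3.2 for $k$ points gives $J_\tau\le-cL$ again. For $k=1$ we simply take $\Xi$ to be the final point of this path.

Thus $c(\tau)\le-cL$, with $c>0$ independent of $L$. The critical point provided by Proposition 3.3 has $\psi(E)\ge cL$, because $S\ge0$. It solves (3.2) with $a^2$ replaced by $\psi'(E)/\tau$. Hence it yields a solution of (1.1), for a positive multiple of $\nu$, whose area differs from $k\alpha_*$ by at most $2\delta\alpha_*$.

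Now let $\delta\to0$, and let $L\to\infty$ so fast that $E\to\infty$ at these critical points. The areas tend to $k\alpha_*$. Under alternative (i) of Theorem 1.1 the densities $\omega$, and with them $E$, would stay bounded. Therefore (ii) holds along a subsequence. ∎

## References

[1] Ahlfors, L.V., *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. **43**, pp. 359–364 (1938).

[2] Bartolucci, D., De Marchis, F., and Malchiodi, A., *Supercritical conformal metrics on surfaces with conical singularities*, Int. Math. Res. Not. **2011**, pp. 5625–5643 (2011).

[3] Bartolucci, D., and Malchiodi, A., *An improved geometric inequality via vanishing moments, with applications to singular Liouville equations*, Commun. Math. Phys. **322**, pp. 415–452 (2013).

[4] Battaglia, L., Jevnikar, A., Malchiodi, A., and Ruiz, D., *A general existence result for the Toda system on compact surfaces*, Adv. Math. **285**, pp. 937–979 (2015).

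[5] Borer, F., Galimberti, L., and Struwe, M., *"Large" conformal metrics of prescribed Gauss curvature on surfaces of higher genus*, Comment. Math. Helv. **90**, pp. 407–428 (2015).

[6] Brezis, H., and Merle, F., *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Commun. PDE **16**, pp. 1223–1253 (1991).

[7] Carathéodory, C., *Über den Variabilitätsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen*, Rend. Circ. Mat. Palermo **32**, pp. 193–217 (1911).

[8] Chanillo, S., and Kiessling, M.K.-H., *The conformal plate buckling equation*, Comm. Pure Appl. Math. **55**, pp. 509–535 (2002).

[9] Chen, C.-C., and Lin, C.-S., *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. **56**, pp. 1667–1727 (2003).

[10] Chen, W., and Li, C., *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. **63**, pp. 615–622 (1991).

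[11] Chen, X.X., *Weak limits of Riemannian metrics in surfaces with integral curvature bound*, Calc. Var. PDE **6**, pp. 189–226 (1998).

[12] del Pino, M., and Román, C., *Large conformal metrics with prescribed sign-changing Gauss curvature*, Calc. Var. PDE **54**, pp. 763–789 (2015).

[13] De Marchis, F., López-Soriano, R., and Ruiz, D., *Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials*, J. Math. Pures Appl. **115**, pp. 237–267 (2018).

[14] Djadli, Z., *Existence result for the mean field problem on Riemann surfaces of all genuses*, Commun. Contemp. Math. **10**, pp. 205–220 (2008).

[15] Lee, Y., Li, H., Wei, J., Yang, W., and Zhang, L., *The topological degree of the regular $SU(3)$ Toda system*, arXiv:2611.20013 (2026).

[16] Li, Y.Y., and Shafrir, I., *Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two*, Indiana Univ. Math. J. **43**, pp. 1255–1270 (1994).

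[17] Lin, C.-S., and Wang, C.-L., *Elliptic functions, Green functions and the mean field equations on tori*, Ann. of Math. **172**, pp. 911–954 (2010).

[18] Lin, C.-S., and Zhang, L., *A topological degree counting for some Liouville systems of mean field type*, Comm. Pure Appl. Math. **64**, pp. 556–590 (2011).

[19] Nitsche, J., *Über die isolierten Singularitäten der Lösungen von $\Delta u=e^u$*, Math. Z. **68**, pp. 316–324 (1957).

[20] Parker, T.H., *Bubble tree convergence for harmonic maps*, J. Diff. Geom. **44**, pp. 595–633 (1996).

[21] Stephani, H., Kramer, D., MacCallum, M., Hoenselaers, C., and Herlt, E., *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003).

[22] Struwe, M., *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. **160**, pp. 19–64 (1988).

[23] Vázquez, J.L., *On a semilinear equation in $\mathbb R^2$ involving bounded measures*, Proc. Roy. Soc. Edinburgh A **95**, pp. 181–202 (1983).
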